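# UNIVERSAL GRAPHS WITH FORBIDDEN SUBGRAPHS AND THE DEPTH OF ALGEBRAIC CLOSURE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show that when the algebraic closure operator attached to a finite set of connected forbidden subgraphs is locally finite, it is computed in a bounded number of steps. Hence the constraint sets with an $\aleph_0$-categorical theory can be effectively listed, and their algebraic closures grow polynomially (§6). More precisely, if the constraints have at most $k$ vertices and sets of $k^2$ vertices have finite closure, then the existence of a universal graph is equivalent to $\aleph_0$-categoricity and can be decided (Theorems 1 and 2, §1). We also determine the finite sets of 2-connected constraints which allow a universal graph (§7).

## Introduction

Let $\mathcal C$ be a finite set of finite connected graphs. A graph is *$\mathcal C$-free* if none of its subgraphs, induced or not, is isomorphic to a member of $\mathcal C$. A countable $\mathcal C$-free graph is *universal* if every countable $\mathcal C$-free graph occurs in it as an induced subgraph, and *weakly universal* if every one occurs as a subgraph. Cherlin, Shelah and Shi [CSS] asked to what extent the existence of such a graph can be read off effectively from $\mathcal C$.

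Their main tool is the theory $T^*_{\mathcal C}$ of the existentially complete $\mathcal C$-free graphs. They proved that it is $\aleph_0$-categorical exactly when finite sets have finite algebraic closure, and that its countable model is then universal. Most known positive examples are of this kind: complete graphs [He], paths [KMP], the bow-tie [Ko], the families in [CSS], and the 2-bouquets of [CT]. The near-paths of [CT] are the main exception.

As it stands this criterion is not effective, even in one direction. It asks, for every $n$, for some bound on the closure of $n$ vertices, and it has been verified by a separate argument in each example. Universality is known to be decidable when the degree is bounded, and undecidable when induced subgraphs are forbidden; see [Ch, CS].

We show that the criterion, whenever it holds, holds for a finite and checkable reason. Algebraic closure is obtained by iterating a definable one-step closure. Our main result says that if the iteration terminates on every finite set, then it terminates after a number of steps which does not depend on the set. This is false for $\aleph_0$-categorical structures in general, as vector spaces over a finite field show. Here it has three consequences.

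1. A single algorithm finds every $\mathcal C$ for which $T^*_{\mathcal C}$ is $\aleph_0$-categorical.
2. The size of the closure of $n$ vertices, studied case by case in [CSS, §6], is either infinite for large $n$ or polynomially bounded.
3. If the constraints have at most $k$ vertices, and sets of $k^2$ vertices have finite closure, then either $T^*_{\mathcal C}$ is $\aleph_0$-categorical or there is no weakly universal graph, and one can decide which.

The third point turns the observed "pseudo-dichotomy" of [CSS, §2] between finite closure and nonexistence of universal graphs into a theorem, under a hypothesis on boundedly many vertices.

The proof occupies §§2–5. If the number of steps is unbounded, compactness gives an infinite descending derivation over an infinite set of parameters. The difficulty is to make do with finitely many parameters without creating a forbidden subgraph. We cut the derivation into finitely many kinds of pieces, and close these up into a finite graph by Otto's theorem on acyclic realisations of amalgamation patterns [Ot1, Ot2]. Unwinding this graph gives an infinite, finitely generated closure, and a counting argument excludes weakly universal graphs. The plan of building rigid graphs on a template without short cycles is due to Füredi and Komjáth [FK].

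In §7 we return to the method of [FK] and answer a question from [CSS, §5.1]. A finite set of 2-connected graphs allows a universal graph exactly when it is closed under homomorphic images.

Our results give only one half of a decision procedure for $\aleph_0$-categoricity, and we have not been able to supply the other. When some set of $k^2$ vertices has infinite closure, our algorithm may run forever. So we do not settle the general problem of effectivity. For $\aleph_0$-categoricity, what is missing is exactly a positive answer to the following (Corollary 3).

**Problem.** *In the $\aleph_0$-categorical case, is the size of the algebraic closure of $k^2$ vertices bounded by a computable function of $k$?*

## I. General theory

In §1 we state the main theorems and reduce them to two propositions. One of these is proved in §2, and the other in §§3–5.

### §1. The depth of algebraic closure

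Throughout, each graph in $\mathcal C$ is connected and has at least 2 and at most $k$ vertices, and $N=k^2$. A graph is *small* if it has at most $k$ vertices. Subgraphs need not be induced, and a *weak embedding* is an injective homomorphism. The *free amalgam* of copies of a graph over a set $B$ is obtained by identifying the copies along $B$ and adding no edges.

We write $T^*$ for $T^*_{\mathcal C}$. Its models are the existentially complete $\mathcal C$-free graphs, and every $\mathcal C$-free graph is an induced subgraph of one of them. Let $c(n)$ be the supremum of $|\mathrm{acl}(A)|$ over sets $A$ of at most $n$ vertices in models of $T^*$.

**Definition 1.** Let $H$ be a finite subgraph of $G$, and $X\subseteq V(G)$. A *copy of $H$ over $X$* is the image of a weak embedding $H\to G$ fixing $V(H)\cap X$ pointwise. Its other vertices are called *new*. We say $H$ is *free over $X$* if for every finite $Y\subseteq V(G)$, some copy of $H$ over $X$ has no new vertex in $Y$.

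**Definition 2.** Let $G\models T^*$ and $X\subseteq V(G)$.

1. $\mathrm{cl}(X)$ is the union of $X$ with all sets $B$ obtained as follows. Take a small subgraph $H$ and a set $A\subseteq X\cap V(H)$, and let $B$ be minimal subject to $A\subseteq B\subseteq V(H)$ and $H$ being free over $B$.
2. Algebraic closure has *bounded depth* if for some $m$ we have $\mathrm{acl}(X)=\mathrm{cl}^m(X)$ for all $X$ in all models of $T^*$.

Thus $\mathrm{cl}(X)$ is the union of the sets $\mathrm{cl}(A)$ with $A\subseteq X$ and $|A|\le k$. We use the following from [CSS].

**Fact 1.** *Let $G\models T^*$.*

1. *If $X$ is algebraically closed, every finite subgraph is free over $X$* (Fact 1 there).
2. *$H$ is free over $X$ as soon as it has $k$ copies over $X$ with disjoint sets of new vertices. Hence the relation $v\in\mathrm{cl}(A)$ is first order* (proof of Proposition 4).
3. $\mathrm{acl}(X)=\bigcup_m \mathrm{cl}^m(X)$ (Propositions 3 and 5).
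4. *$T^*$ is complete, and recursively axiomatized uniformly in $\mathcal C$* (Theorem 1 and Lemma 1).
5. *$T^*$ is $\aleph_0$-categorical if and only if $c(n)<\infty$ for all $n$. In this case there is a universal graph* (Theorem 3).

For the effectivity in (4), note that the bounds in Lemma 1 of [CSS] are explicit. The axioms say, for each primitive formula $\phi$, that every tuple satisfies either $\phi$ or one of the finitely many primitive formulas of that bounded size which are incompatible with $\phi$ in $\mathcal C$-free graphs.

**Theorem 1.** *Suppose $c(k^2)<\infty$. Then the following are equivalent.*

1. *There is a weakly universal $\mathcal C$-free graph.*
2. *There is a universal $\mathcal C$-free graph.*
3. *$T^*$ is $\aleph_0$-categorical.*
4. *Algebraic closure has bounded depth.*

*In particular (3) and (4) are equivalent for every $\mathcal C$.*

**Theorem 2.** *There is an algorithm which, given $\mathcal C$, either runs forever, or correctly reports that $T^*$ is $\aleph_0$-categorical, or correctly reports that there is no weakly universal $\mathcal C$-free graph. It halts whenever $c(k^2)<\infty$.*

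**Example.** The hypothesis of Theorem 1 cannot be dropped. The graphs of maximum degree 2 have a universal member, although $c(1)=\infty$ for this class.

Both theorems follow from two statements about finite configurations which we call *cyclic systems*. These are defined in §2, and one can decide whether given finite data form one.

**Proposition 1.** *If there is a cyclic system, there is no weakly universal $\mathcal C$-free graph.*

**Proposition 2.** *If $c(k^2)<\infty$ and the depth is unbounded, there is a cyclic system.*

*Proof of Theorem 1:* The sets $\mathrm{cl}(A)$ with $|A|\le k$ are uniformly definable and consist of algebraic elements. By compactness their size is bounded, so for some constant $K$,
$$|\mathrm{cl}(X)|\le K(|X|+1)^k. \tag{1}$$
Hence bounded depth makes every $c(n)$ finite. By Fact 1, $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$, with no hypothesis on $c(k^2)$. The propositions give $(1)\Rightarrow(4)$. For the last assertion, note that (3) implies $c(k^2)<\infty$. ∎

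*Proof of Theorem 2:* A vertex of $\mathrm{cl}^{m+1}(X)$ lies in $\mathrm{cl}^{m+1}(X')$ for some $X'\subseteq X$ of size at most $k^{m+1}$. So the assertion $\mathrm{cl}^{m+1}=\mathrm{cl}^m$ is a single first order sentence $\delta_m$. Search simultaneously for a proof of some $\delta_m$ from $T^*$ and for a cyclic system. In the first case $T^*$ is $\aleph_0$-categorical, and in the second Proposition 1 applies. If $c(k^2)<\infty$, one of the searches succeeds, by Proposition 2 and the completeness of $T^*$. ∎

### §2. Witnesses and cyclic systems

We need certificates of algebraicity which survive weak embeddings.

**Definition 3.** A *witness* is a triple $(W,A,a)$, with $W$ a finite graph, $A\subseteq V(W)$ and $a\in V(W)$, for which there is a number $m$ with the following property. In any $\mathcal C$-free graph, the weak embeddings of $W$ with prescribed values on $A$ take at most $m$ values at $a$.

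One may enlarge $W$ in a witness. Witnesses can also be composed: if $(W,A,a)$ and $(W',A',b)$ are witnesses in a common graph and $b\in A$, then $(W\cup W',(A-\{b\})\cup A',a)$ is a witness.

**Lemma 1.**

1. *$(W,A,a)$ is a witness if and only if, for every $B$ with $A\subseteq B\subseteq V(W)-\{a\}$, the free amalgam of $k$ copies of $W$ over $B$ contains a member of $\mathcal C$. In particular this is decidable.*
2. *Let $G\models T^*$ and let $A$ be finite. Then $a\in\mathrm{acl}(A)$ if and only if $(W,A,a)$ is a witness for some subgraph $W$ of $G$.*

*Proof:* (1) If the amalgam of $k$ copies over $B$ is $\mathcal C$-free, so is the amalgam of infinitely many, and there is no bound $m$. Conversely, take a large number of weak embeddings which agree on $A$ and differ at $a$. By the $\Delta$-system lemma and the pigeonhole principle, $k$ of them agree on some set $B$ and have otherwise disjoint images. Then $A\subseteq B$, $a\notin B$, and together they embed the amalgam.

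(2) A witness provides an existential formula with finitely many solutions. Suppose there is no witness. By (1) and compactness there is $B\subseteq V(G)-\{a\}$, containing $A$, such that the free amalgam of infinitely many copies of $G$ over $B$ is $\mathcal C$-free. An existential formula over $A$ which holds of $a$ has infinitely many solutions in this amalgam, and hence in $G$. ∎

**Definition 4.** A *marked graph* is a graph in which some vertices are marked. Maps between marked graphs must preserve both marked and unmarked vertices. A marked graph is *admissible* if the free amalgam of $k$ copies of it over its marked vertices is $\mathcal C$-free.

Equivalently, it admits no homomorphism from a member of $\mathcal C$ which is injective on the preimage of the marked vertices and on each component of the preimage of the unmarked vertices. Thus admissible graphs are $\mathcal C$-free, and a marked graph is admissible when all its small connected subgraphs are. Composing homomorphisms gives the next lemma.

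**Lemma 2.** *Let $h:G_1\to G_2$ be a homomorphism of marked graphs, injective on the marked vertices and on every small connected subgraph without marked vertices. If $G_2$ is admissible, so is $G_1$.*

**Definition 5.** Put $L=k+1$. A *cyclic system* consists of:

- finite marked graphs $F$ and $E$, whose union is admissible and has all its marked vertices in $F$;
- a function $\lambda$, the *level*, from the unmarked vertices of $F$ to $\mathbb Z/L\mathbb Z$;
- a set $Q$ of unmarked vertices of $F$.

These are subject to three conditions.

(a) For each $u\in Q$ there is a witness $(W,A,u)$ with $W\subseteq F$. The unmarked vertices of $W$ have level $\lambda(u)$ or $\lambda(u)-1$. Those of $A$ lie in $Q$ and have level $\lambda(u)-1$.

(b) The unmarked vertices common to $E$ and $F$ have level $0$ or $-1$. No small path of unmarked vertices in $E$ joins these two levels.

(c) There is a witness $(E,A,e)$ with $e\in Q$ of level $0$, such that the unmarked vertices of $A$ lie in $Q$ and have level $-1$.

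By Lemma 1 these conditions are decidable.

*Proof of Proposition 1:* We first unwind $F$. Let $\Gamma$ have as vertices the marked vertices of $F$, and the pairs $(u,n)$ with $u$ unmarked in $F$ and $n$ an integer congruent to $\lambda(u)$. Call $n$ the *height*. Two vertices are adjacent if their projections to $F$ are adjacent and, in case both are unmarked, their heights differ by at most 1.

Let $Z$ be the finite set of vertices which are marked or have height 0. Call $(u,n)$ *generated* if $u\in Q$ and $n\ge1$. By (a), such a vertex has a witness in $\Gamma$ over marked vertices and vertices $(u',n-1)$ with $u'\in Q$. Fix $m$ valid for all the witnesses in (a) and (c). By induction on height:

$(*)$ *If $U$ is $\mathcal C$-free and $g:Z\to U$, the weak embeddings $\Gamma\to U$ extending $g$ have at most $m^{|Q|n}$ different restrictions to the generated vertices of height at most $n$.*

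For $0<i<j$ we attach a copy $E_{ij}$ of $E$ to $\Gamma$. Marked vertices are left in place. A vertex $u$ of level $0$ goes to $(u,iL)$, and one of level $-1$ goes to $(u,jL-1)$. The vertices of $E$ outside $F$ go to new vertices. If $R$ is a set of such pairs $(i,j)$ in which no integer occurs twice, let $\Gamma_R$ be the union of $\Gamma$ and the $E_{ij}$ for $(i,j)\in R$.

We claim that Lemma 2 applies to the projection $\Gamma_R\to F\cup E$. Let $Y$ be a small connected subgraph without marked vertices. By (b), a path in $Y$ which runs inside one $E_{ij}$ between vertices of $\Gamma$ begins and ends at the same height. So the heights occurring in $Y$ differ by less than $k$, and the vertices of $Y$ in $\Gamma$ project injectively. Different graphs $E_{ij}$ are attached at heights at least $L-1=k$ apart, so $Y$ contains new vertices from at most one of them. These project injectively, and outside $F$. This proves the claim, and so $\Gamma_R$ is $\mathcal C$-free.

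Now fix a countable $\mathcal C$-free graph $U$ and a map $g:Z\to U$. Consider the $n!$ perfect matchings between the integers $i\in(n,2n]$ and $j\in(2n,3n]$. Call one *realized* if it is contained in some $R$ for which $g$ extends to a weak embedding of $\Gamma_R$.

By $(*)$, such an embedding has one of at most $m^{3L|Q|n}$ restrictions to the generated vertices of height at most $3nL$. Fix the restriction, and fix $j$. This determines the image of the copy of $A$ in $E_{ij}$, independently of $i$. The copy of $e$ is $(e,iL)$, and these vertices have distinct, already determined images. So by (c) there are at most $m$ possibilities for $i$. Hence at most $m^{(3L|Q|+1)n}$ matchings are realized, which is less than $n!$ for large $n$.

List all maps $g_1,g_2,\dots$ from $Z$ to $U$. Choose large $n_t$ with $n_{t+1}\ge3n_t$, and for each $t$ a matching at $n_t$ which is not realized for $g_t$. If $R$ is their union, then $\Gamma_R$ has no weak embedding into $U$. ∎

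### §3. Descent

In §§3–5 we assume that $c(N)<\infty$ and that the depth is unbounded, and we prove Proposition 2.

**Lemma 3.** *There is a countable admissible marked graph $G$, whose unmarked vertices have finite degree, and a nonempty set $P$ of unmarked vertices with the following property. For every $a\in P$ and every finite set $P_0$, there is a witness $(W,A,a)$ in $G$ such that all unmarked vertices of $A$ lie in $P-P_0$.*

*Proof:* Since $\mathrm{cl}$ is definable, compactness gives a countable $M\models T^*$ and subsets $X_0\supsetneq X_1\supseteq X_2\supseteq\cdots$ with $X_i=\mathrm{cl}(X_{i+1})$. Mark the vertices of $S=\bigcap_iX_i$. Then $\mathrm{cl}(S)=S$, so $S$ is algebraically closed.

The marked graph $M$ is admissible. Indeed, given a homomorphism as described after Definition 4, we could use Fact 1(1) to replace the images of the unmarked components by pairwise disjoint copies over $S$. This would embed a member of $\mathcal C$ in $M$.

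For $v\in X_0-S$ let $d(v)$ be the largest $i$ with $v\in X_i$. Choose $A_v\subseteq X_{d(v)+1}$ with $|A_v|\le k$ and $v\in\mathrm{cl}(A_v)$. Start from one vertex of $X_0-X_1$, and let $P$ be the least set containing it such that $A_v-S\subseteq P$ whenever $v\in P$. Since $d$ increases at each step, for each $i$ only finitely many $v\in P$ have $d(v)\le i$.

Enumerate $P$, and choose witnesses $(W_v,A_v,v)$ in $M$ in turn. By Fact 1(1) we may arrange that every vertex of $W_v$ outside $\mathrm{acl}(A_v)$ lies in none of the earlier witnesses. Let $G=\bigcup_{v\in P}W_v$.

We have $|\mathrm{acl}(A_v)|\le c(k)$, so for $d(v)\ge c(k)$,
$$\mathrm{acl}(A_v)=\mathrm{cl}^{c(k)}(A_v)\subseteq X_{d(v)+1-c(k)}.$$
A vertex lying in infinitely many $W_v$ lies in infinitely many of these sets, and hence in $S$. So unmarked vertices have finite degree in $G$. Finally, by composing witnesses we obtain for each $a\in P$ and each $i$ a witness over $S\cup\{v\in P:d(v)\ge i\}$. ∎

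We now enlarge $G$. Given a finite subgraph $H$ and $B\subseteq V(H)$, adjoin infinitely many new copies of $H$ over $B$, marked as $H$ is, provided the result is admissible. Repeat this countably often, so that every pair $(H,B)$ which appears is eventually treated. The result is a countable admissible marked graph $G'\supseteq G$ with two properties.

(S1) If adjoining infinitely many new copies of $H$ over $B$ to $G'$ gives an admissible graph, then $H$ is free over $B$ in $G'$.

(S2) There is a homomorphism of marked graphs $G'\to G$ which is the identity on $G$.

From now on, copies inside $G'$ respect the marking. *Distance* always means distance in the subgraph of unmarked vertices. By (S2), distances between vertices of $G$ are the same in $G$ and in $G'$.

### §4. Closed sets

We need sets along which pieces of $G'$ can be glued without losing admissibility. Algebraically closed sets will not do. For example, in $C_4$-free graphs an unmarked vertex may have a marked neighbor in each of two pieces, while admissibility allows it only one in all.

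**Definition 6.** A finite set $D\subseteq V(G')$ is *closed* if every small subgraph of $G'$ is free over $D$.

By (S1) the empty set is closed. The intersection of closed sets $D,D'$ is also closed. To see this, first replace a small subgraph by a copy over $D$ whose new vertices avoid $D'$, and then use freeness over $D'$.

**Lemma 4.** *Every unmarked vertex $a$ of $G'$ lies in a closed set of at most $c(N)$ vertices.*

*Proof:* Form the free amalgam of copies $G^i$ $(i\in\mathbb Z)$ of $G'$ over the marked vertices. It is $\mathcal C$-free. Write $v^i$ for the copy of $v$ in $G^i$, and $X^*=X^1\cup\dots\cup X^k$ for a subset or subgraph $X$ of $G'$.

By Ramsey's theorem and compactness, this amalgam lies in a model $M$ of $T^*$, with Skolem functions, in which the sequence $(G^i)$ is indiscernible. We take $M$ to be its Skolem hull, so that the shift $v^i\mapsto v^{i+1}$ extends to an automorphism $\sigma$. Let $M_i\prec M$ be the Skolem hull of $G^{i+1}\cup\dots\cup G^{i+k}$. Let $U$ be the union of the graphs $M_i$, with no further edges. It is $\mathcal C$-free and $\sigma$-invariant.

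Suppose $u\in M_i\cap M_j$ with $j-i\ge k$. Then $u$ is given by Skolem terms in two disjoint intervals of the sequence, and indiscernibility gives $\sigma u=u$. So if $u\in U$ is not fixed by $\sigma$, there is a least index $\ell(u)$ with $u\in M_{\ell(u)}$. We have $\ell(\sigma u)=\ell(u)+1$, and on the nonfixed vertices of any one $M_i$ the values of $\ell$ differ by at most $k-1$.

Let $\bar U$ be the quotient of $U$ by $\sigma^N$. The quotient map is injective on each $M_i$. We claim that $\bar U$ is $\mathcal C$-free.

Given a small subgraph of $\bar U$, lift each component of its nonfixed part to $U$ along a spanning tree. Within one lifted component the values of $\ell$ differ by at most $(k-1)^2$. Since $(k-1)^2+(k-1)<N$, the remaining edges of that component lift as well. Edges at fixed vertices lift by $\sigma$-invariance. So the subgraph embeds in $U$, proving the claim.

Extend $\bar U$ to a model of $T^*$, and let $Z$ be the algebraic closure there of the $N$ vertices $\bar a^{\,1},\dots,\bar a^{\,N}$. Set
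$$D=\{v\in V(G'):\ \bar v^{\,i}\in Z\text{ for all }i\}.$$
Then $a\in D$ and $|D|\le c(N)$.

Suppose that $v^j\in\mathrm{acl}(D^*)$ in $M$, with $1\le j\le k$. By Lemma 1 there is a witness for this in $M_0$. All its shifts embed in $\bar U$, so $v\in D$. Thus for any small subgraph $H$ of $G'$, the graph $H^*$ meets $\mathrm{acl}(D^*)$ only in $D^*$. By Fact 1(1), $H^*$ is free over $D^*$ in $M$.

Consequently, adjoining infinitely many new copies of $H^*$ over $D^*$ to $G^1\cup\dots\cup G^k$ gives a $\mathcal C$-free graph. Now let $G''$ be $G'$ with infinitely many new copies of $H$ over $D$ adjoined. The $\mathcal C$-free graph just described is the free amalgam of $k$ copies of $G''$ over its marked vertices. So $G''$ is admissible, and by (S1) $H$ is free over $D$. ∎

**Lemma 5.** *Every unmarked vertex $a$ of $G'$ lies in a closed set $D(a)$ of at most $c(N)$ vertices, whose unmarked vertices are at distance less than $k\,c(N)$ from $a$.*

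*Proof:* Take $D$ from Lemma 4. Let $D(a)$ consist of the marked vertices of $D$, together with those unmarked vertices of $D$ which can be reached from $a$, within $D$, by steps of distance less than $k$. We must show that $D(a)$ is closed.

Let $H$ be small. Let $H_0$ be the union of those components of the unmarked part of $H$ which meet $D-D(a)$. None of them meets $D(a)$. By Lemma 2, adjoining copies of $H_0$, attached to the same marked vertices, preserves admissibility. So by (S1) we may replace $H_0$ by such a copy avoiding $D\cup V(H)$. This gives a copy of $H$ over $D(a)$ which meets $D$ only in $D(a)$. That copy is free over $D$, so $H$ is free over $D(a)$. ∎

**Definition 7.** A bijection $\rho:D\to D'$ between closed sets is a *match* if both $\rho$ and its inverse have the following properties.

1. Closed subsets of $D$ go to closed subsets of $D'$.
2. Every small subgraph $H$ of $G'$ has a weak embedding into $G'$, respecting the marking, which agrees with $\rho$ on $V(H)\cap D$ and sends the other vertices outside $D'$.

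As $D'$ is closed, the other vertices in (2) can be made to avoid any given finite set. Taking $H$ to be a vertex or an edge shows that a match is an isomorphism of induced marked subgraphs.

**Lemma 6.**

1. *The composite of two matches, as partial maps, is a match.*
2. *Up to matches preserving the distinguished vertex, there are only finitely many pairs $(D(a),a)$.*

*Proof:* The restriction of a match on $D$ to a closed subset $D_0$ is a match. For condition (2), first replace $H$ by a copy over $D_0$ avoiding $D-D_0$. As intersections of closed sets are closed, the first assertion follows.

For the second, the class of $(D,a)$ is determined by $a$, the list of closed subsets of $D$, and the list of small marked graphs which occur attached to $D$ in each possible way. Since $|D|\le c(N)$, there are finitely many possibilities. ∎

### §5. Folding

We use the following theorem of Otto [Ot1, Theorem 4.2 and §4.4], which rests on the finite groupoids constructed in [Ot2].

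**Fact 2.** *Let finitely many finite relational structures $B_s$ (sites) be given, together with a finite set of partial isomorphisms between them (links), closed under inversion. Then for any $k$ there is a finite structure $\hat F$ and a finite family of embeddings $\pi:B_s\to\hat F$ onto induced substructures (charts), at least one for each site, whose images cover all elements and relations of $\hat F$, such that:*

1. *For each chart $\pi$ on $B_s$ and each link $\rho$ from $B_s$ to $B_{s'}$, there is a chart $\pi'$ on $B_{s'}$ with $\pi'^{-1}\pi=\rho$.*
2. *If the images of charts $\pi,\pi'$ meet, then $\pi'^{-1}\pi$ is a composite of links along a walk between their sites. The empty composite is the identity.*
3. *On any set $Y$ of at most $k$ elements the charts induce an acyclic hypergraph. That is, there is a finite tree with nodes $t$ labelled by charts $\pi_t$ such that, writing $Y_t=Y\cap\mathrm{im}\,\pi_t$, the trace on $Y$ of any chart lies in some $Y_t$, and for each $y\in Y$ the nodes with $y\in Y_t$ form a subtree.*

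We apply this to marked graphs. By Lemma 6, choose $a_1,\dots,a_r\in P$ so that for every $b\in P$ there is a match $\rho_b:D(b)\to D(a_q)$ taking $b$ to $a_q$, for some $q=q(b)$.

Balls in $G$ are finite. So by Lemma 3 we may choose witnesses $(W_p,A_p,a_p)$ in $G$, for $1\le p\le r$, such that every unmarked $b\in A_p$ lies in $P$ and has distance at least $2k\,c(N)+k$ from $a_p$. Let $B_p$ be the subgraph of $G'$ induced on
$$V(W_p)\ \cup\ D(a_p)\ \cup\ \bigcup\{D(b):b\in A_p\text{ unmarked}\}.$$
Call an unmarked vertex of $B_p$ *upper* if it lies in $D(a_p)$, *lower* if it lies in one of these sets $D(b)$, and *inner* otherwise. By Lemma 5, upper and lower vertices are at distance at least $k$.

There is an *ordinary* site $(p,\ell)$, a copy of $B_p$, for each $p$ and each $\ell\in\mathbb Z/L\mathbb Z$. There is also one *extra* site, a second copy of the site $(1,0)$. The links are the following maps and their inverses:

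- from the site $(p,\ell)$, for each unmarked $b\in A_p$, the map $\rho_b$ to the ordinary site $(q(b),\ell-1)$;
- from the extra site, the same links as were just given for $(1,0)$;
- from $(1,0)$ to the extra site, the identity on $D(a_1)$.

Let $\hat F$ be given by Fact 2. We regard the domain of each chart as the corresponding subgraph $B_p$ of $G'$. By Fact 2(2) and Lemma 6, $\pi'^{-1}\pi$ is a match, possibly empty, for any two distinct charts.

**Lemma 7.** *$\hat F$ is admissible.*

*Proof:* It suffices to embed each small subgraph $Y$ of $\hat F$ weakly in $G'$. Take a tree as in Fact 2(3). We may suppose that adjacent nodes have distinct charts. We show by induction on the size of the tree that, for any node $t$, there is a weak embedding of $Y$ which agrees with $\pi_t^{-1}$ on $Y_t$ and sends the other vertices outside the domain of $\pi_t$.

Let $t'$ be a neighbor of $t$, and let $Y'$ be the subgraph of $Y$ induced on the union of the sets $Y_{t''}$ in the branch at $t'$. Then $V(Y')\cap Y_t=Y_{t'}\cap Y_t$. By induction there is an embedding $f'$ of $Y'$ of the required kind for $t'$.

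The image of $f'$ meets the domain of the match $\pi_t^{-1}\pi_{t'}$ exactly in $f'(Y_{t'}\cap Y_t)$. Applying the match, we obtain a weak embedding of $Y'$ which agrees with $\pi_t^{-1}$ on $V(Y')\cap Y_t$ and whose other vertices avoid any prescribed finite set.

Treat the branches at $t$ in turn, avoiding the domain of $\pi_t$ and the images already chosen. Distinct branches meet only in $Y_t$, and every edge of $Y$ lies in $Y_t$ or in one branch. So these maps and $\pi_t^{-1}$ combine to give the required embedding. ∎

*Proof of Proposition 2:* In the site $(p,\ell)$, give the lower vertices level $\ell-1$ and the other unmarked vertices level $\ell$. Treat the extra site like $(1,0)$. Every link preserves levels, so by Fact 2(2) this defines a level function $\lambda$ on the unmarked vertices of $\hat F$.

Let $F$ be the union of the images of the ordinary charts, together with all marked vertices of $\hat F$. Let $Q$ be the set of vertices $\pi(a_p)$, for $\pi$ an ordinary chart on a copy of $B_p$. Let $E$ be the image of one chart $\tau$ on the extra site. By Lemma 7, $F\cup E$ is admissible. We check the three conditions of Definition 5.

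For (a), let $u=\pi(a_p)$, with $\pi$ a chart on $(p,\ell)$, and use the witness $(\pi B_p,\pi A_p,u)$. If $b\in A_p$ is unmarked, Fact 2(1) gives an ordinary chart $\pi'$ with $\pi(b)=\pi'(a_{q(b)})$. So $\pi(b)$ lies in $Q$ and has level $\ell-1$.

For (b), inner vertices lie in the domain of no link. By Fact 2(2), their images under $\tau$ are outside $F$. So the unmarked vertices common to $E$ and $F$ come from upper vertices, of level $0$, and lower vertices, of level $-1$. These are at distance at least $k$ in $B_1$.

For (c), use the witness $(E,\tau A_1,\tau(a_1))$. The link to the site $(1,0)$ shows that $\tau(a_1)\in Q$. The unmarked vertices of $\tau A_1$ are handled as in (a). ∎

This completes the proofs of Theorems 1 and 2.

## II. Applications

We first draw some consequences for arbitrary constraint sets. We then treat 2-connected constraints, where the answer is explicit.

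### §6. Growth rates and effectivity

**Corollary 1.** *Either $c(n)$ is infinite for some $n$, or it is bounded by a polynomial in $n$. In the second case $T^*$ has at most $2^{n^{O(1)}}$ types in $n$ variables.*

*Proof:* If every $c(n)$ is finite, the depth is bounded, and we iterate inequality (1).

For the types, suppose two finite algebraically closed sets, in models $G_1$ and $G_2$, are identified in such a way that the same small graphs occur attached to them. By Fact 1(1), any small subgraph of the free amalgam of $G_1$ and $G_2$ over this set embeds in $G_1$. So the amalgam is $\mathcal C$-free, and by existential completeness the two sets have the same type. For a set of size $s$, there are $2^{O(s^k)}$ possible lists of attached small graphs. ∎

**Corollary 2.** *If there is a weakly universal $\mathcal C$-free graph but $T^*$ is not $\aleph_0$-categorical, then some set of at most $k^2$ vertices in a model of $T^*$ has infinite algebraic closure.*

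*Proof:* Theorem 1 gives $c(k^2)=\infty$. Apply compactness to the definable operators $\mathrm{cl}^m$. ∎

**Corollary 3.** *The sets $\mathcal C$ for which $T^*_{\mathcal C}$ is $\aleph_0$-categorical form a recursively enumerable family. This family is recursive if and only if there is a computable function $f$ such that $c(k^2)\le f(k)$ for all its members with constraints of order at most $k$.*

*Proof:* The first assertion follows from Theorem 2. For any number $s$, the inequality $c(k^2)\le s$ says that $|\mathrm{cl}^s(A)|\le s$ whenever $|A|\le k^2$. It is therefore decidable, by Fact 1(4).

Given $f$, test whether $c(k^2)\le f(k)$. If not, $T^*$ is not $\aleph_0$-categorical. If so, run the algorithm of Theorem 2. Conversely, if the family is recursive, we can compute $c(k^2)$ for each of its finitely many members with constraints of order at most $k$. ∎

### §7. 2-connected constraints

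Call $\mathcal C$ *closed under homomorphic images* if every homomorphic image of a member of $\mathcal C$ contains a member of $\mathcal C$. By [CSS, Theorem 4], this makes algebraic closure trivial and yields a universal graph. It is recorded in [CSS] that Kojman expected this condition to be a key one. For 2-connected constraints it is also necessary.

**Theorem 3.** *Let $\mathcal C$ be a finite set of finite 2-connected graphs. Then the following are equivalent.*

1. *There is a weakly universal $\mathcal C$-free graph.*
2. *$\mathcal C$ is closed under homomorphic images.*
3. *$T^*$ is $\aleph_0$-categorical, and $\mathrm{acl}(A)=A$ for all $A$.*

This contains the theorem of [FK] on one 2-connected constraint and the theorem of [CSh] on sets of cycles. The proof uses the hypergraphs of [FK], in the form given in [CS, §1].

**Fact 3.** *For any $s\ge2$ and $g$, there are $n_0$ and an $s$-uniform hypergraph on $\mathbb N$, of girth at least $g$, with hyperedges $E_0,E_1,\dots$ such that $\max E_i=n_0+i$.*

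*Proof of Theorem 3:* Only $(1)\Rightarrow(2)$ is needed. Suppose some $C\in\mathcal C$ has a $\mathcal C$-free homomorphic image. A *twin* of a vertex is a new vertex with the same neighbors. By adding twins to the image one at a time, we reach a graph containing $C$. So there is a $\mathcal C$-free finite graph $H$ with a vertex $b$ such that adding a twin of $b$ creates a member of $\mathcal C$. Therefore:

$(**)$ *Two weak embeddings of $H$ into a $\mathcal C$-free graph which agree off $b$ also agree at $b$.*

Apply Fact 3 with $s=2|H|+1$ and $g=k+1$. In each $E_i$ place one copy of $H$ with $b$ at $n_0+i$. On the remaining vertices of $E_i$ place a copy of $H-b$, which leaves two vertices $u_i^0,u_i^1$ unused. For $\varepsilon:\mathbb N\to\{0,1\}$, form $G_\varepsilon$ by completing this second copy to a copy of $H$ with $b$ at $u_i^{\varepsilon(i)}$, for each $i$.

By the girth condition, a cycle of length at most $k$ in $G_\varepsilon$ takes all its edges from one hyperedge. Any two edges of a 2-connected graph lie on a common cycle, so the same holds for a small 2-connected subgraph. Such a subgraph then lies in one copy of $H$. Hence $G_\varepsilon$ is $\mathcal C$-free.

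Suppose all $G_\varepsilon$ embed weakly in one countable $\mathcal C$-free graph. Then the embeddings for two distinct functions $\varepsilon,\varepsilon'$ agree below $n_0$. By induction, applying $(**)$ to the first copy of $H$ in each hyperedge, they agree everywhere. Choose $i$ with $\varepsilon(i)\ne\varepsilon'(i)$. The second copies of $H$ in $E_i$ now give two embeddings which differ only at $b$, contradicting $(**)$. ∎
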